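# Tube realizations of CR-manifolds and the monodromy of infinitesimal automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For compact homogeneous CR-manifolds with an extension property, Fels and Kaup proved that two local tube realizations are globally affinely equivalent exactly when their abelian subalgebras of $\mathfrak g=\mathfrak{hol}(M,a)$ are conjugate under a group $\mathrm{Glob}(M,a)$. We prove a conjugacy criterion for every real-analytic germ with $\dim\mathfrak g<\infty$, and reduce all other germs to these. It uses a monodromy group containing $\mathrm{Glob}(M,a)$. For locally homogeneous germs this group is a finite extension of $\mathrm{Int}(\mathfrak g)$. The criterion of Fels and Kaup holds unchanged under a condition on one orbit in a Grassmannian, and also whenever $\mathfrak g$ is semisimple. It fails for certain homogeneous hypersurfaces in $\mathbb C^3$.

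**Mathematics Subject Classification.** Primary 32V05; Secondary 32V40, 32M25, 17B66

## 1. Introduction

A *tube* is a submanifold $\mathbb R^n+iF$ of $\mathbb C^n$, where the *base* $F$ is a submanifold of $\mathbb R^n$. Affinely equivalent bases give CR-isomorphic tubes, but one CR-manifold may be locally isomorphic to tubes with very different bases. For example, Dadok and Yang [6] found exactly $n+2$ affine classes of closed tubes locally isomorphic to the sphere in $\mathbb C^n$. Other hyperquadrics are treated in [10], [12], the tube over the light cone in $\mathbb R^3$ in [13], and multiply transitive hypersurfaces in $\mathbb C^3$ in [8].

A general approach is due to Fels and Kaup [9]. Each tube realization of a germ $(M,a)$ comes from an abelian subalgebra of the Lie algebra $\mathfrak g=\mathfrak{hol}(M,a)$ of infinitesimal automorphisms. Two realizations are *globally affinely equivalent* if, after an affine map, one is an analytic continuation of the other. Let $\mathrm{Glob}(M,a)\subset\mathrm{Aut}(\mathfrak g)$ be generated by the inner automorphisms and by those induced from the stability group $\mathrm{Aut}(M,a)$. Theorem 7.1 of [9] says: *Suppose that $M$ is a closed, generic, homogeneous submanifold of a compact complex manifold $Z$, and that all isomorphisms between germs of $M$ extend to automorphisms of $Z$ preserving $M$. Then global affine equivalence is the same as conjugacy under $\mathrm{Glob}(M,a)$.* This theorem underlies the classification in [10], and we know of no later extension of it.

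Here we remove its hypotheses. In Section 3 we define a group $\mathrm{Mon}(M,a)$ between $\mathrm{Glob}(M,a)$ and $\mathrm{Aut}(\mathfrak g)$, depending only on the germ. The main result is Theorem 3.4: *Whenever $\dim\mathfrak g<\infty$, two tube realizations of $(M,a)$ are globally affinely equivalent if and only if their subalgebras are conjugate under $\mathrm{Mon}(M,a)$.* No homogeneity, compactness or extension property is assumed. The group can be read off from any one realization, and the case $\dim\mathfrak g=\infty$ reduces to the finite-dimensional one.

Sections 4 and 5 concern locally homogeneous germs. For all of these we determine what conjugacy under $\mathrm{Glob}(M,a)$ means geometrically. We show that the two groups agree if the real orbit of the isotropy subalgebra is closed in its complex orbit, which contains the theorem of Fels and Kaup as a special case. Without that condition we prove: *$\mathrm{Mon}(M,a)/\mathrm{Int}(\mathfrak g)$ is finite.* So the algebraic classification of [9] is correct up to a finite ambiguity for every locally homogeneous germ.

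In Section 6 we show that $\mathrm{Glob}(M,a)$ also suffices whenever $\mathfrak g$ is semisimple. In that case the tube realization is even unique, unless $M$ has a factor from one of two families of quadrics. In the real-analytic category this extends Isaev's rigidity theorem [13] to all irreducible symmetric cones.

Section 7 shows that the larger group is needed. The criterion with $\mathrm{Glob}(M,a)$ fails for a homogeneous Levi nondegenerate hypersurface in $\mathbb C^3$, and without homogeneity the ambiguity can be infinite.

Several tools are borrowed. The use of minimality to pass around the set where an abelian subalgebra degenerates comes from [9, §6]. The map of a point to its isotropy subalgebra is used in [14], where a version of Lemma 2.1 is proved in the presence of an Euler field. Continuation of infinitesimal automorphisms along paths is classical for Killing fields [17], and chains of germs like those in Section 3, without markings, occur in [16].

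## 2. Preliminaries and notation

**Tubes.** CR-manifolds are connected, real-analytic and locally generically embedded in $\mathbb C^n$. *Minimal* means minimal at every point. Infinitesimal automorphisms are written as holomorphic vector fields, and $\partial_j=\partial/\partial z_j$. An *affine map* is a map $z\mapsto Az+b$ with $A\in\mathrm{GL}(n,\mathbb R)$ and $b\in\mathbb C^n$.

Following [9, §6], we topologize the set of all tube germs in $\mathbb C^n$ so that the germs of each tube form a basic open set. The connected component $\tilde T$ of a germ $(T,a)$ is its *globalization*. It is a CR-manifold, immersed by the base point map $\pi:\tilde T\to\mathbb C^n$. Two tube germs are *globally affinely equivalent* if an affine image of one lies in the globalization of the other.

An $n$-dimensional abelian subalgebra $\mathfrak v\subset\mathfrak{hol}(M,a)$ is *admissible* if its values at $a$ span $\mathbb C^n$ over $\mathbb C$. We use four facts from [9].

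**(A)** [9, Lemma 2.1] An abelian complex subalgebra of $\mathfrak{hol}(\mathbb C^n,a)$ whose values at $a$ span $\mathbb C^n$ has dimension $n$ and is maximal abelian.

**(B)** [9, §4] For admissible $\mathfrak v$ there are local coordinates, unique up to affine maps, with $\mathfrak v=\sum\mathbb R\partial_j$. In these coordinates $(M,a)$ is a tube germ. All tube realizations arise in this way.

**(C)** [9, §3] A tube is minimal at a given point if and only if its base lies in no affine hyperplane. Every tube germ is affinely equivalent to a germ of $\mathbb C^k\times\mathbb R^l\times T_0$, where $T_0$ is a minimal and holomorphically nondegenerate tube. Its algebra $\mathfrak{hol}$ has finite dimension if and only if $k=l=0$.

**(D)** [9, Lemma 2.2] A generic minimal submanifold of a complex manifold remains connected when a closed complex-analytic subset is removed.

**2.1 Lemma.** *Let $(T,a)$ be a tube germ for which $\mathfrak g=\mathfrak{hol}(T,a)$ has finite dimension. Then $\mathfrak g$ consists of entire vector fields, and restriction gives an isomorphism $\iota_x:\mathfrak g\to\mathfrak{hol}(\tilde T,x)$ for every $x\in\tilde T$.*

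*Proof.* The finite-dimensional space $\mathfrak g+i\mathfrak g$ is invariant under the operators $D_z=\sum z_j\,\mathrm{ad}\,\partial_j$, which differentiate the coefficients. By Taylor's formula,
$$\xi(a+z)=(e^{D_z}\xi)(a),\tag{1}$$
and the right side is entire in $z$. By the identity theorem every $\xi\in\mathfrak g$ is tangent to all of $\tilde T$. So $\iota_x$ is defined and injective.

The manifold $\tilde T$ is minimal by (C). It is holomorphically nondegenerate everywhere, because it is so at one point [2, Theorem 11.5.1]. Hence $\mathfrak{hol}(\tilde T,x)$ has finite dimension, and we may exchange the roles of $a$ and $x$. ∎

**Standing notation.** In Sections 3–6, except in Remark 3.6, $(M,a)$ is a germ with $\dim\mathfrak g<\infty$ and $\mathfrak v\subset\mathfrak g$ is an admissible subalgebra. We identify $(M,a)$ with the corresponding tube germ $(T,a)$ and regard $a$ as a point of $\tilde T$. Put
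$$\mathfrak l=\mathfrak g\oplus i\mathfrak g,\qquad \mathfrak q=\{\xi\in\mathfrak l:\xi(a)=0\},\qquad G=\mathrm{Int}(\mathfrak g),\qquad L=\mathrm{Int}(\mathfrak l).$$
Automorphisms of $\mathfrak g$ are extended complex linearly to $\mathfrak l$. The group $G$ is normal in $\mathrm{Aut}(\mathfrak g)$.

Let $\mathbb G$ be the Grassmannian of complex subspaces of codimension $n$ in $\mathfrak l$, and define
$$\kappa:\tilde T\to\mathbb G,\qquad \kappa(x)=\{\xi\in\mathfrak l:\xi(\pi x)=0\}.$$
By (1), $\kappa(x)=e^{D_{a-\pi x}}\mathfrak q$. So $\kappa$ is real-analytic with values in $L\mathfrak q$. For $\xi\in\mathfrak g$ and small $t$ we have
$$\kappa(\exp(t\xi)x)=e^{-t\,\mathrm{ad}\,\xi}\kappa(x).\tag{2}$$

## 3. The subgroup $\mathrm{Mon}(M,a)\subset\mathrm{Aut}(\mathfrak g)$

A *$\mathfrak g$-manifold* is a minimal CR-manifold $N$ with a homomorphism $\rho:\mathfrak g\to\mathfrak{hol}(N)$ that induces an isomorphism $\rho_x:\mathfrak g\to\mathfrak{hol}(N,x)$ at every point. We call the triples $(N,x,\rho_x)$ *marked germs*. By Lemma 2.1, $(\tilde T,\iota)$ is a $\mathfrak g$-manifold, and $(M,a,\lambda)$ is a marked germ for every $\lambda\in\mathrm{Aut}(\mathfrak g)$.

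Let $\sim$ be the equivalence relation generated by two moves:

(a) $(N,x,\rho_x)\sim(N,y,\rho_y)$ for points $x,y$ of one $\mathfrak g$-manifold.

(b) $(N,x,\rho_x)\sim(N',x',\varphi_*\rho_x)$ for a CR-isomorphism $\varphi:(N,x)\to(N',x')$. In this case the two marked germs are called *isomorphic*.

The group $\mathrm{Aut}(\mathfrak g)$ acts on marked germs by composition from the right, and it respects both moves.

**3.1 Definition.** The *monodromy group* $\mathrm{Mon}(M,a)$ is the stabilizer of the class of $(M,a,\mathrm{id})$:
$$\mathrm{Mon}(M,a)=\{\lambda\in\mathrm{Aut}(\mathfrak g):(M,a,\lambda)\sim(M,a,\mathrm{id})\}.$$

The definition involves neither $\mathfrak v$ nor any affine structure.

**3.2 Lemma.** $\mathrm{Glob}(M,a)\subset\mathrm{Mon}(M,a)$.

*Proof.* For $\varphi\in\mathrm{Aut}(M,a)$, move (b) gives $\varphi_*\in\mathrm{Mon}(M,a)$. For small $\xi\in\mathfrak g$ and $b=\exp(\xi)a$, moves (b) and (a) give
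$$(M,a,\mathrm{id})\sim(M,b,\iota_b\,e^{-\mathrm{ad}\,\xi})\sim(M,a,e^{-\mathrm{ad}\,\xi}).$$
These automorphisms generate $G$. ∎

The next statement shows that an arbitrary chain of moves can be replaced by a single move inside $\tilde T$.

**3.3 Proposition.** *Let $(N,\rho)$ be a $\mathfrak g$-manifold whose marked germs are equivalent to $(M,a,\mathrm{id})$. Then the set $N^*$ of points where $\rho(\mathfrak v)$ is admissible is dense. For each $y\in N^*$ the marked germ $(N,y,\rho_y)$ is isomorphic to $(\tilde T,x,\iota_x)$ for some $x\in\tilde T$.*

*Proof.* First let $(N,\rho)$ be any $\mathfrak g$-manifold locally generic in $\mathbb C^n$. Locally $N\setminus N^*$ is cut out by the holomorphic function $\det(\rho\partial_1,\dots,\rho\partial_n)$. So $N^*$ is empty, or open and dense. In the second case it meets every small connected open set in a connected set by (D), and is therefore connected.

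Call $y\in N^*$ *good* if $(N,y,\rho_y)$ is isomorphic to some $(\tilde T,x,\iota_x)$. We claim that if one point of $N^*$ is good, then all are.

By (B), $N^*$ is covered by connected open sets $U$ with CR-isomorphisms $\psi$ onto open pieces of tubes such that $\psi_*\rho(\partial_j)=\partial_j$ for all $j$. Suppose that $y\in U$ is good, by means of $\varphi:(N,y)\to(\tilde T,x)$. Then $\pi\varphi$ also sends each $\rho(\partial_j)$ to $\partial_j$. After adding a constant to $\psi$ we thus have $\psi=\pi\varphi$ near $y$. As $U$ is connected, all germs of $\psi(U)$ belong to $\tilde T$. For $\xi\in\mathfrak g$, the equation $\psi_*\rho(\xi)=\xi$ holds near $\psi(y)$, and hence on $\psi(U)$. So all points of $U$ are good. The claim follows because $N^*$ is connected.

Now consider the following property of a marked germ: its base point lies in the closure of the set of good points. Move (b) clearly preserves it. Move (a) preserves it by the claim and the density of $N^*$. It holds for $(M,a,\mathrm{id})$. Hence the manifold $N$ of the proposition has a good point, and the claim completes the proof. ∎

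**3.4 Theorem.** *Let $(M,a)$ be a real-analytic CR-manifold germ with $\dim\mathfrak{hol}(M,a)<\infty$. The tube realizations given by two admissible subalgebras $\mathfrak v,\mathfrak v'$ are globally affinely equivalent if and only if $\mathfrak v'=\lambda(\mathfrak v)$ for some $\lambda\in\mathrm{Mon}(M,a)$. In particular, conjugacy under $\mathrm{Glob}(M,a)$ always implies global affine equivalence.*

*Proof.* **'if'** Since $\lambda(\mathfrak v)$ is admissible at $a$, Proposition 3.3 applies to $(M,a,\lambda)$. It gives a CR-isomorphism $\varphi:(M,a)\to(\tilde T,x)$ with $\varphi_*\lambda=\iota_x$. Then $\varphi_*\mathfrak v'=\sum\mathbb R\partial_j$. So the tube germ $x\in\tilde T$ is the realization given by $\mathfrak v'$.

**'only if'** After an affine map, the realization given by $\mathfrak v'$ is a CR-isomorphism $\varphi:(M,a)\to(\tilde T,x)$ with $\varphi_*\mathfrak v'=\iota_x\mathfrak v$. Put $\lambda=\varphi_*^{-1}\iota_x$, which is an automorphism of $\mathfrak g$ by Lemma 2.1. Then $\lambda(\mathfrak v)=\mathfrak v'$, and $(M,a,\lambda)\sim(\tilde T,x,\iota_x)\sim(M,a,\mathrm{id})$. ∎

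A single realization determines the group, and with it the equivalences among all the others.

**3.5 Corollary.** *$\mathrm{Mon}(M,a)$ consists of the products $\gamma\,\varphi_*^{-1}\iota_x$, where $\gamma\in G$, $x\in\tilde T$, and $\varphi:(M,a)\to(\tilde T,x)$ is a CR-isomorphism.*

*Proof.* We have seen that these products lie in $\mathrm{Mon}(M,a)$. Conversely, let $\lambda\in\mathrm{Mon}(M,a)$. By Proposition 3.3 the entire function $\det(\lambda\partial_1,\dots,\lambda\partial_n)$ is not identically zero. So it is nonzero at $a+t$ for some $t\in\mathbb R^n$. By (1), $e^{D_t}\lambda(\mathfrak v)$ is admissible at $a$. Since $e^{D_t}\in G$, Proposition 3.3 gives $e^{D_t}\lambda=\varphi_*^{-1}\iota_x$ for suitable $x$ and $\varphi$. ∎

**3.6 Remark.** Theorem 3.4 also settles the case $\dim\mathfrak g=\infty$. Write a tube realization of $(M,a)$ as $\mathbb C^k\times\mathbb R^l\times T_0$, as in (C). The local CR-orbit of $a$ is $\mathbb C^k\times T_0$, and $T_0$ is its quotient by the foliation defined by $\mathfrak{hol}\cap i\,\mathfrak{hol}$. So $k$, $l$ and the CR-germ $(M_0,a_0)$ of $T_0$ depend only on $(M,a)$.

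The base of $T_0$ arises from the given base $F$ by passing to the affine hull and dividing by the space of constant vector fields tangent to $F$. Neither the hull nor this space changes under analytic continuation. Hence two realizations of $(M,a)$ are globally affinely equivalent if and only if the associated realizations of $(M_0,a_0)$ are. The latter question is decided by $\mathrm{Mon}(M_0,a_0)$.

## 4. Locally homogeneous germs

In this section and the next, $(M,a)$ is *locally homogeneous*, that is, the values of $\mathfrak g$ at $a$ span the tangent space of $M$. Both groups can then be described through their action on $\mathbb G$.

**4.1 Lemma.** *We have*
$$\mathrm{Glob}(M,a)=\{\lambda\in\mathrm{Aut}(\mathfrak g):\lambda\mathfrak q\in G\mathfrak q\},\qquad \mathrm{Mon}(M,a)=\{\lambda\in\mathrm{Aut}(\mathfrak g):\lambda\mathfrak q\in G\kappa(\tilde T)\}.$$
*Moreover, $G$ has finite index in $\mathrm{Glob}(M,a)$.*

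*Proof.* Let $\mu\in\mathrm{Aut}(\mathfrak g)$ satisfy $\mu\mathfrak q=\kappa(x)$. A transitive Lie algebra of vector fields is locally determined by its isotropy subalgebra. Explicitly,
$$\varphi(\exp(\xi)a)=\exp(\mu\xi)(\pi x)\qquad(\xi\in\mathfrak l\text{ small})\tag{3}$$
defines a germ of a biholomorphic map inducing $\mu$. It sends $M$, which is the local $\mathfrak g$-orbit of $a$, onto the local $\mathfrak g$-orbit of $\pi x$. This orbit lies in the tube germ $x$ and has the same dimension. So $\varphi$ is a CR-isomorphism $(M,a)\to(\tilde T,x)$ with $\iota_x^{-1}\varphi_*=\mu$.

Conversely, for every CR-isomorphism $\varphi:(M,a)\to(\tilde T,x)$ the automorphism $\iota_x^{-1}\varphi_*$ sends $\mathfrak q$ to $\kappa(x)$. Since $G$ is normal, the case $x=a$ gives the first formula. Corollary 3.5, applied to $\lambda^{-1}$, gives the second.

The stabilizer of $\mathfrak q$ in $\mathrm{Aut}(\mathfrak g)$ is a real algebraic group, so it has finitely many components. By (3), each of its one-parameter subgroups is induced by an analytic local flow of automorphisms of $(M,a)$. The generator of this flow lies in $\mathfrak g$, so the subgroup lies in $G$. This proves the last assertion. ∎

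Let $T^\circ\subset\tilde T$ be the connected component of $a$ in the open set where $\mathfrak g$ spans the tangent space. It is the largest domain in $\tilde T$ containing $a$ all of whose germs are CR-isomorphic to $(M,a)$. We call it the *homogeneous globalization* of $(T,a)$. By (2), $\kappa(T^\circ)\subset G\mathfrak q$.

**4.2 Theorem.** *Two admissible subalgebras are conjugate under $\mathrm{Glob}(M,a)$ if and only if an affine map carries the homogeneous globalization of one tube realization onto that of the other.*

*Proof.* Repeat Section 3, allowing only locally homogeneous $\mathfrak g$-manifolds. This defines a group $\mathrm{Mon}^\circ$, which contains $\mathrm{Glob}(M,a)$ by the proof of Lemma 3.2. In the proof of Proposition 3.3 the connected set $\psi(U)$ is now locally homogeneous, so its germs lie in $T^\circ$ as soon as one does. Hence 3.3, 3.4 and 3.5 hold with $T^\circ$ and $\mathrm{Mon}^\circ$ in place of $\tilde T$ and $\mathrm{Mon}(M,a)$.

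The analogue of 3.5 gives $\mathrm{Mon}^\circ\mathfrak q\subset G\kappa(T^\circ)=G\mathfrak q$. So $\mathrm{Mon}^\circ=\mathrm{Glob}(M,a)$ by Lemma 4.1, and the analogue of 3.4 is the assertion. ∎

**4.3 Corollary.** *Each of the following conditions implies the next.*

(i) *$M$ is compact and locally homogeneous, and every germ in $\mathfrak g$ extends to $M$.*

(ii) *$G\mathfrak q$ is closed in $L\mathfrak q\subset\mathbb G$.*

(iii) *$T^\circ=\tilde T$ for at least one tube realization.*

(iv) *$\mathrm{Mon}(M,a)=\mathrm{Glob}(M,a)$, so that global affine equivalence is the same as conjugacy under $\mathrm{Glob}(M,a)$.*

*Proof.* Under (i) the fields in $\mathfrak g$ are complete and generate a transitive group. So $G\mathfrak q$ is the set of isotropy subalgebras in $\mathfrak l$ of the points of $M$, and is compact.

Under (ii), let $x$ lie in the closure of $T^\circ$. Then $\kappa(x)\in G\mathfrak q$, so $\dim(\mathfrak g\cap\kappa(x))=\dim(\mathfrak g\cap\mathfrak q)$. Thus $\mathfrak g$ spans the tangent space at $x$, and $x\in T^\circ$. Hence $T^\circ=\tilde T$.

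Finally, (iii) implies (iv) by Lemma 4.1. ∎

The hypotheses of [9, Theorem 7.1] imply (i), as the first lines of its proof show. Condition (ii) involves only the pair $(\mathfrak g,\mathfrak q)$. Condition (iii) holds, for instance, for every tube with closed affinely homogeneous base and $\dim\mathfrak g<\infty$.

## 5. A finiteness theorem

In general $\tilde T$ contains several open $\mathfrak g$-orbits. The group $G$ need not be algebraic, so it may have infinitely many orbits in the Zariski closure of $G\mathfrak q$. We show that passing from one open orbit to another changes the characters of the algebraic hull of $G$ only by signs, modulo their values on $G$.

**5.1 Theorem.** *If $(M,a)$ is locally homogeneous, then $\mathrm{Mon}(M,a)/\mathrm{Int}(\mathfrak g)$ is finite. Each global affine equivalence class of tube realizations therefore consists of at most $[\mathrm{Mon}(M,a):\mathrm{Glob}(M,a)]<\infty$ conjugacy classes under $\mathrm{Glob}(M,a)$.*

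*Proof.* By Lemma 4.1 it suffices to show that $\mathrm{Mon}(M,a)\mathfrak q$ consists of finitely many $G$-orbits.

*Step 1. A commutative quotient.* Let $\mathbf G\subset\mathrm{GL}(\mathfrak l)$ be the complex Zariski closure of $G$. It is connected and normalized by $\mathrm{Aut}(\mathfrak g)$. Its commutator group $\mathbf D$ has Lie algebra $[\mathrm{ad}\,\mathfrak l,\mathrm{ad}\,\mathfrak l]$, because a linear Lie algebra and its algebraic hull have the same derived algebra [3, 7.9].

Let $\mathbf G$ act diagonally on $\mathbb G\times\mathbb G$. By $\mathfrak p\mapsto(\mathfrak p,\bar{\mathfrak p})$ we identify $\mathbb G$ with the set of real points for the conjugation $(\mathfrak p,\mathfrak p')\mapsto(\bar{\mathfrak p}',\bar{\mathfrak p})$. Let $\mathbf X$ be the $\mathbf G$-orbit of $\mathfrak q$ in this product, and $\mathbf S$ the stabilizer. The group $\mathbf A=\mathbf G/\mathbf{DS}$ is connected, commutative and linear algebraic, so
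$$\mathbf A\cong(\mathbb C^*)^r\times\mathbb C^s.$$
The natural equivariant morphism $f:\mathbf X\to\mathbf A$ has the $\mathbf D$-orbits as its fibres. Let $B\subset\mathbf A$ be the image of $G$. Then $B=\exp\mathfrak b$ for a real subspace $\mathfrak b$ of $\mathrm{Lie}\,\mathbf A=\mathbb C^{r+s}$. Put $\mathbf A_2=\{\pm1\}^r\times\{0\}$.

By the identity theorem, $\kappa(\tilde T)$ lies in the Zariski closure $\overline{\mathbf X}$. The set $\Sigma=\kappa^{-1}(\overline{\mathbf X}\setminus\mathbf X)$ is a proper real-analytic subset of $\tilde T$. On its complement define
$$h=f\circ\kappa,\qquad \omega=\Big(\frac{dh_1}{h_1},\dots,\frac{dh_r}{h_r},\,dh_{r+1},\dots,dh_{r+s}\Big).$$
By (2), $\omega$ takes values in $\mathfrak b$ wherever $\mathfrak g$ spans the tangent space. These points are dense, so $\omega$ is $\mathfrak b$-valued on all of $\tilde T\setminus\Sigma$.

*Step 2. The map $h$ takes values in $\mathbf A_2B$.* We have $h(a)=1$, and $\Sigma$ is nowhere dense. So it suffices to show that $h$ has the same value modulo $\mathbf A_2B$ at any two points outside $\Sigma$ in one analytic coordinate ball. Join the points by a segment $\sigma(t)$. It meets $\Sigma$ for finitely many $t$, and between these values $u=h\circ\sigma$ is constant modulo $B$.

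Let $t=0$ be one of the exceptional values. The arc $\kappa\circ\sigma$ extends to a holomorphic map from a small disc into $\overline{\mathbf X}$, which sends the punctured disc into $\mathbf X$. The components of $f$ are rational functions, regular on $\mathbf X$. So the components of $u$ are meromorphic on the disc, and
$$\sigma^*\omega=\sum_{k\ge-N}c_kt^k\,dt .$$
This series has values in $\mathfrak b$ for small real $t\neq0$. Therefore all $c_k$ lie in $\mathfrak b$. The residue $c_{-1}$ lies in $\mathbb Z^r\times\{0\}$. Integrating over a half circle from $\varepsilon$ to $-\varepsilon$ gives
$$u(-\varepsilon)=u(\varepsilon)\,\exp(\pi i\,c_{-1})\,\exp\sum_{k\ne-1}\frac{(-\varepsilon)^{k+1}-\varepsilon^{k+1}}{k+1}\,c_k\;\in\;u(\varepsilon)\,\mathbf A_2B .$$

*Step 3. Counting orbits.* By Lemma 4.1, every $G$-orbit in $\mathrm{Mon}(M,a)\mathfrak q$ contains a point $\kappa(x)=\lambda\mathfrak q$ with $\lambda\in\mathrm{Aut}(\mathfrak g)$. The $\mathbf G$-orbit of this point is $\lambda\mathbf X$, which has the same dimension as $\mathbf X$. Orbits in $\overline{\mathbf X}\setminus\mathbf X$ have smaller dimension, so $x\notin\Sigma$. By Step 2, the given $G$-orbit contains a real point of $f^{-1}(\mathbf A_2)$.

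Now $f^{-1}(\mathbf A_2)$ is a disjoint union of $2^r$ orbits of $\mathbf D$, each closed in $\mathbf X$. Its real points form a semialgebraic manifold, which has finitely many connected components. The tangent spaces of this manifold are spanned by the real form $[\mathrm{ad}\,\mathfrak g,\mathrm{ad}\,\mathfrak g]$ of $\mathrm{Lie}\,\mathbf D$. Hence each component lies in a single $G$-orbit. ∎

## 6. The semisimple case

We no longer assume homogeneity. The following lemma is close to results on commutative unipotent group actions on flag varieties [1], [7], [11]. Here $\mathfrak q$ is not assumed parabolic, and $\mathfrak e$ need not consist of nilpotent elements.

**6.1 Lemma.** *Let $\mathfrak l=\bigoplus\mathfrak l_j$ be a complex semisimple Lie algebra with simple ideals $\mathfrak l_j$. Suppose that $\mathfrak l=\mathfrak e\oplus\mathfrak q$ as a vector space, where $\mathfrak e$ is an abelian subalgebra and $\mathfrak q$ is a subalgebra containing no nonzero ideal of $\mathfrak l$. Then $\mathfrak e=\bigoplus\mathfrak e_j$ and $\mathfrak q=\bigoplus\mathfrak q_j$, with $\mathfrak e_j\subset\mathfrak l_j$ and $\mathfrak q_j\subset\mathfrak l_j$ parabolic. Unless $\mathfrak l_j\cong\mathfrak{sl}(\dim\mathfrak e_j+1,\mathbb C)$, the algebra $\mathfrak e_j$ is the nilradical of a parabolic subalgebra opposite to $\mathfrak q_j$.*

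*Proof.* We use induction on the number of simple ideals. Choose a maximal proper subalgebra $\mathfrak m\supset\mathfrak q$. By Morozov's theorem it is parabolic or semisimple; compare [4, Ch. VIII, §10].

Suppose that $\mathfrak m$ is semisimple, of codimension $d$. Let $Y$ be the simply connected homogeneous space of the pair $(\mathfrak l,\mathfrak m)$. It has an invariant holomorphic volume form $\Omega$. Choose $\xi_1,\dots,\xi_d\in\mathfrak e$ that form a frame at the base point. They annihilate the function $\Omega(\xi_1,\dots,\xi_d)$, which is therefore a nonzero constant. So these complete commuting fields form a frame everywhere, and $Y\cong\mathbb C^d$. But $Y$ is homotopy equivalent to the quotient of the maximal compact subgroups, a closed manifold of dimension $d>0$. This is a contradiction.

Thus, after renumbering, $\mathfrak m=\mathfrak q_1\oplus\mathfrak l'$, with $\mathfrak q_1\subset\mathfrak l_1$ parabolic and $\mathfrak l'=\bigoplus_{j>1}\mathfrak l_j$. Let $\mathfrak e_1$ be the projection of $\mathfrak e$ to $\mathfrak l_1$. By (A), $\mathfrak l_1=\mathfrak e_1\oplus\mathfrak q_1$. Hence $\mathfrak e'=\mathfrak e\cap\mathfrak m$ lies in $\mathfrak l'$. With $\mathfrak q'=\mathfrak q\cap\mathfrak l'$ we get $\mathfrak m=\mathfrak e'\oplus\mathfrak q$ and $\mathfrak l'=\mathfrak e'\oplus\mathfrak q'$. So the induction hypothesis applies to $\mathfrak l'$.

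The algebra $\mathfrak q$ normalizes the parabolic subalgebra $\mathfrak q'$ of $\mathfrak l'$, so $\mathfrak q\subset\mathfrak q_1\oplus\mathfrak q'$. The algebra $\mathfrak e$ centralizes $\mathfrak e'$, which is maximal abelian in $\mathfrak l'$ by (A), so $\mathfrak e\subset\mathfrak e_1\oplus\mathfrak e'$. By dimension both inclusions are equalities.

It remains to treat a simple $\mathfrak l$. Take the grading $\mathfrak l=\bigoplus\mathfrak l^k$ associated with $\mathfrak q=\mathfrak l^{\ge0}$. Then $\mathfrak e$ is a graph over $\mathfrak l^{<0}$. If two homogeneous elements of $\mathfrak l^{<0}$ are lifted to $\mathfrak e$, their bracket is the lowest term of the bracket of the lifts. So $\mathfrak l^{<0}$ is abelian, and $\mathfrak l=\mathfrak l^{-1}\oplus\mathfrak l^0\oplus\mathfrak l^1$. Write
$$\mathfrak e=\{x+Ax+Bx:x\in\mathfrak l^{-1}\},\qquad Ax\in\mathfrak l^0,\quad Bx\in\mathfrak l^1 .$$
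Apart from the excluded case of projective space, $\mathfrak l$ is the full prolongation of $(\mathfrak l^{-1},\mathfrak l^0)$ [18, §5]. That is, the first prolongation of $\mathfrak l^0$ is $\mathfrak l^1$ and the second is zero.

Commutativity gives $[Ax,y]=[Ay,x]$, so $Ax=[u,x]$ for some $u\in\mathfrak l^1$. After applying $e^{-\mathrm{ad}\,u}$, which preserves $\mathfrak q$, we may assume $A=0$. Then $[Bx,y]=[By,x]$, so $B=0$ and $\mathfrak e=\mathfrak l^{-1}$. ∎

For $m\ge2$ put $Q_m=\{([z],[w])\in\mathbb P_m\times\mathbb P_m:\sum z_j\bar w_j=0\}$.

**6.2 Theorem.** *Suppose that $\mathfrak{hol}(M,a)$ is finite-dimensional and semisimple. Then two tube realizations are globally affinely equivalent if and only if their subalgebras are conjugate under $\mathrm{Glob}(M,a)$. If no direct factor of $(M,a)$ is a germ of a Levi nondegenerate hyperquadric or of some $Q_m$, then all tube realizations are globally affinely equivalent.*

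*Proof.* Apply Lemma 6.1 to $\mathfrak e=\mathfrak v\oplus i\mathfrak v$. Call $\mathfrak l_j$ *projective* if $\mathfrak l_j\cong\mathfrak{sl}(\dim\mathfrak e_j+1,\mathbb C)$. This does not depend on $\mathfrak v$, since $\dim\mathfrak e_j=\dim\mathfrak l_j/\mathfrak q_j$. Complex conjugation preserves $\mathfrak e$, so it permutes the projective ideals. Thus $\mathfrak g=\mathfrak r\oplus\mathfrak s$, where $\mathfrak s^{\mathbb C}$ is the sum of the projective ideals. Every admissible subalgebra splits accordingly.

Let $\mathfrak v'$ be admissible too. Then $\mathfrak v\cap\mathfrak r$ and $\mathfrak v'\cap\mathfrak r$ are nilradicals of parabolic subalgebras of $\mathfrak r$ whose complexifications are conjugate. After an inner automorphism of $\mathfrak r$ these parabolic subalgebras contain a common minimal one. Their complexifications then share a Borel subalgebra, so they are equal. Hence
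$$\mathfrak v\cap\mathfrak r\ \text{ and }\ \mathfrak v'\cap\mathfrak r\ \text{ are conjugate under }\mathrm{Int}(\mathfrak r).\tag{4}$$

As $\mathfrak q$ is its own normalizer, $\kappa$ immerses $\tilde T$ generically in the flag manifold $L\mathfrak q=Z_{\mathfrak r}\times Z_{\mathfrak s}$. Each simple ideal of $\mathfrak s$ acts on its own factor of $Z_{\mathfrak s}$. It is either a real form of $\mathfrak{sl}(m+1,\mathbb C)$ acting on $\mathbb P_m$, or $\mathfrak{sl}(m+1,\mathbb C)$ regarded as a real algebra and acting on $\mathbb P_m\times\mathbb P_m$. In each case there is at most one non-open orbit, and it is totally real, a nondegenerate hyperquadric, or $Q_m$.

If an open piece of $\tilde T$ projects into one orbit of such an ideal, then by invariance it locally has that orbit as a direct factor. Holomorphic nondegeneracy excludes the open orbits. Minimality then excludes the totally real ones. So $\kappa(\tilde T)\subset Z_{\mathfrak r}\times O$, where $O$ is an $\mathrm{Int}(\mathfrak s)$-orbit and a product of hyperquadrics and manifolds $Q_m$. Also $(M,a)$ is the product of a germ in $Z_{\mathfrak r}$ with the germ $(O,\mathfrak q_{\mathfrak s})$, where $\mathfrak q_{\mathfrak s}=\mathfrak q\cap\mathfrak s^{\mathbb C}$. If there are no such factors, then $\mathfrak s=0$. The second assertion now follows from (4) and Theorem 3.4.

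For the first assertion, suppose that $\mathfrak v,\mathfrak v'$ give equivalent realizations. The proof of Theorem 3.4 yields $\lambda\in\mathrm{Aut}(\mathfrak g)$ and $x\in\tilde T$ with $\lambda\mathfrak v=\mathfrak v'$ and $\lambda\kappa(x)=\mathfrak q$. The first equation shows that $\lambda$ preserves $\mathfrak r$ and $\mathfrak s$. The second shows that $\mu=\lambda|_{\mathfrak s}\circ\gamma$ fixes $\mathfrak q_{\mathfrak s}$ for some $\gamma\in\mathrm{Int}(\mathfrak s)$.

Then $\mu$ acts biholomorphically on $Z_{\mathfrak s}$ and preserves the germ $(O,\mathfrak q_{\mathfrak s})$. Therefore $\mathrm{id}_{\mathfrak r}\oplus\lambda|_{\mathfrak s}$ lies in $\mathrm{Glob}(M,a)$. Together with (4), this shows that $\mathfrak v$ and $\mathfrak v'$ are conjugate under $\mathrm{Glob}(M,a)$. The converse is part of Theorem 3.4. ∎

**An example for Theorem 6.2.** Let $F$ be a nonzero, non-open orbit of the connected linear automorphism group of an irreducible symmetric cone. By [15], the tube over $F$ is Levi degenerate and its local automorphism algebra is simple. If $\mathfrak s$ were nonzero, the tube would be locally one of the Levi nondegenerate quadrics above. So $\mathfrak s=0$, and every real-analytic tube locally CR-isomorphic to this tube is globally affinely equivalent to it. The light cone in $\mathbb R^3$ is the case treated, for smooth tubes, in [13].

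## 7. Examples

Write $y_j=\mathrm{Im}\,z_j$ on $\mathbb C^3$. For a real-analytic function $f$ on an interval consider the Levi nondegenerate tube
$$T_f:\quad y_0=y_1y_2+f(y_1).$$
These tubes are of Winkelmann type in the sense of [8]. The real translations and the maps $z\mapsto(z_0+tz_1,z_1,z_2+it)$, $t\in\mathbb R$, act transitively on each level set of $y_1$ in $T_f$.

**7.1 Lemma.**

(i) *If $\tilde f-f$ is a polynomial of degree $\le3$, there is a CR-isomorphism $T_f\to T_{\tilde f}$ preserving $z_1$.*

(ii) *Local CR-automorphisms of $T_f$ preserve the set $\{f^{(4)}(y_1)=0\}$. Off this set they preserve the complex line field spanned by $K=\partial_2+y_1\partial_0$.*

(iii) *Suppose that neither $f$ nor $\tilde f$ is a polynomial of degree $\le2$. An affine map sending a germ of $T_f$ to a germ of $T_{\tilde f}$ acts on $y_1$ by $y_1\mapsto py_1+r$, and $\tilde f(py+r)-sf(y)$ is a polynomial of degree $\le2$ for some real $s$.*

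*Proof.* (i) Terms of degree $\le2$ are absorbed by affine maps. For real $\alpha$, the map $z\mapsto(z_0+\alpha z_1^3,\,z_1,\,z_2+3i\alpha z_1^2)$ adds $2\alpha y_1^3$ to $y_0-y_1y_2$.

(ii) Move a point with $y_1=b$ to the origin, and expand the equation in $z,\bar z$. Absorb the pluriharmonic terms into $z_0$, and the terms $\mathrm{Re}(\bar z_1h(z_1))$ with holomorphic $h$ into $z_2$. The result is
$$y_0=\tfrac12\mathrm{Re}(z_1\bar z_2)+\sum_{j,k\ge2}c_{jk}z_1^j\bar z_1^k,\qquad c_{22}=f^{(4)}(b)/64 .$$
This is a Chern–Moser normal form [5], because the trace operator of the Levi form annihilates functions of $z_1,\bar z_1$. The form $c_{22}|z_1|^4$ on the holomorphic tangent space is therefore invariant up to a nonzero factor. If $c_{22}\ne0$, its zero set is the line $dz_1=0$, which in the original coordinates is spanned by $K$.

(iii) On any line segment in either base, $y_1$ is constant. The directions $(y_1,0,1)$ of these segments span the plane $dy_1=0$, so the linear part of the map preserves that plane. The map thus has the form
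$$y_1'=py_1+r,\qquad y_0'=sy_0+\alpha y_2+\ell(y_1),\qquad y_2'=\beta y_0+\delta y_2+m(y_1),$$
with affine functions $\ell,m$. Insert $y_0=y_1y_2+f(y_1)$ in $y_0'=y_1'y_2'+\tilde f(y_1')$. The coefficient of $y_1^2y_2$ gives $\beta=0$. The terms free of $y_2$ then give the assertion. ∎

**A homogeneous example.** For real $\theta>4$ let $M_\theta$ be the tube $T_f$ with $f=y^\theta$ on $y>0$. It is invariant under $z\mapsto(t^\theta z_0,tz_1,t^{\theta-1}z_2)$ for $t>0$, and hence homogeneous. By Lemma 7.1(i), the tubes $T_\pm$ defined by $y^\theta\pm y^3$ on $y>0$ are realizations of $M_\theta$.

**7.2 Proposition.** *The subalgebras of the realizations $T_+$ and $T_-$ are never conjugate under $\mathrm{Glob}(M_\theta,a)$. The two realizations are globally affinely equivalent if and only if $\theta$ is an even integer.*

*Proof.* If $\theta$ is an integer, the globalization of $T_\pm$ is the closed tube given by the same equation for all real $y_1$. By Lemma 7.1(ii) it is not locally homogeneous along $y_1=0$.

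If $\theta$ is not an integer, $T_\pm$ is its own globalization. Indeed, a boundary point of $T_\pm$ in the globalization would lie over $y_1=0$. The limit of the tangent planes of the base at that point is $dy_0=y_2\,dy_1$. So the continued base would be an analytic graph over $(y_1,y_2)$, and $y^\theta$ would be analytic at $0$.

In both cases $T_\pm$ is its own homogeneous globalization. For an affine map $T_+\to T_-$, the map $y\mapsto py+r$ of Lemma 7.1(iii) preserves the positive axis. So $r=0$ and $p>0$. Comparing coefficients gives
$$p^\theta=s=-p^3,\tag{5}$$
which is impossible. By Theorem 4.2 this proves the first assertion. It also proves the second for non-integral $\theta$.

For an integer $\theta\ge5$, consider an affine map between the globalizations. The coefficient of $y^{\theta-1}$ gives $r=0$, and (5) follows again. So $p^{\theta-3}=-1$, and $\theta$ is even. For even $\theta$, the map $z\mapsto(z_0,-z_1,-z_2)$ is the required equivalence. ∎

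Thus $\mathrm{Mon}$ cannot be replaced by $\mathrm{Glob}$ in Theorem 3.4, even for the homogeneous hypersurface $M_6$. The dependence on $\theta$ also illustrates why analytic continuation enters the definition of the group.

**A non-homogeneous example.** Let $T=T_f$ with $f(y)=y^4/24+\sin y$ on $\mathbb R$. For $k\in\mathbb Z$ choose $c_k\in T$ with $y_1=2\pi k$. The difference $f(y+2\pi k)-f(y)$ is a polynomial of degree $\le3$. So by Lemma 7.1(i) all the germs $(T,c_k)$ are realizations of $(T,c_0)$. They have the same globalization.

**7.3 Proposition.** *The subalgebras of these realizations are pairwise non-conjugate under $\mathrm{Glob}(T,c_0)$. Hence Theorem 5.1 fails without local homogeneity.*

*Proof.* We first show that every $\xi=\sum\xi_j\partial_j\in\mathfrak g$ is complete and preserves $y_1$. The $\xi_j$ are entire by Lemma 2.1. The operator $\Lambda=\partial/\partial\bar z_1+(y_2+f'(y_1))\,\partial/\partial\bar z_0$ is tangent to $T$, annihilates holomorphic functions, and satisfies $\Lambda y_1=i/2$. So a polynomial in $y_1$ with holomorphic coefficients vanishes on $T$ only if its coefficients vanish.

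Lemma 7.1(ii) gives $K\xi_1=0$ on $T$, hence $\xi_1=b(z_1)$. Apply $K$, as a tangential operator of type $(1,0)$, to the tangency condition
$$\mathrm{Im}\,\xi_0-y_1\,\mathrm{Im}\,\xi_2=(y_2+f'(y_1))\,\mathrm{Im}\,b .$$
This yields
$$\mathrm{Im}\,b=\partial_2\xi_0+y_1(\partial_0\xi_0-\partial_2\xi_2)-y_1^2\,\partial_0\xi_2 .\tag{6}$$
Applying $\Lambda^3$ shows that $b$ is a polynomial. By Lemma 7.1(ii), $\mathrm{Im}\,b$ vanishes on the infinitely many lines $\sin y_1=-1$. So $b$ is a real constant, and the three coefficients in (6) vanish. It follows that $\xi_0,\xi_2$ are affine in $(z_0,z_2)$, with coefficients entire in $z_1$. Hence $\xi$ is complete and preserves $y_1$.

Every element of $\mathrm{Int}(\mathfrak g)$ is therefore induced by a global automorphism of $T$ preserving $y_1$. Conjugation by the stability group does not change the affine class of a tube germ. So if the subalgebras of $(T,c_j)$ and $(T,c_k)$ are conjugate under $\mathrm{Glob}$, then $(T,c_k)$ is affinely equivalent to the germ of $T$ at a point with $y_1=2\pi j$. Lemma 7.1(iii), differentiated three times, gives
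$$p^3\big(py+r-\cos(py+r)\big)=s\,(y-\cos y),\qquad 2\pi k=2\pi jp+r .$$
The polynomial parts give $p^4=s$ and $r=0$. The value at $y=0$ gives $p^3=s$. So $p=1$ and $j=k$. ∎
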